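\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\geom}{\mathrm{geom}}
\DeclareMathOperator{\Gal}{Gal}

\title[An open image theorem in higher dimension]{An open image theorem for arboreal Galois representations of postcritically finite maps in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
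\begin{abstract}
Let $f$ be a postcritically finite endomorphism of $\PP^N$ over a number field. Assume that $f$ reduces to Frobenius at one prime, up to an automorphism, and that its iterated monodromy group is a branch group. We determine exactly which basepoints have an arboreal Galois group of finite index in the iterated monodromy group. Every point with Zariski dense orbit does. The hypotheses hold, in each dimension $N\geq2$, for the maps that send the critical points of a polynomial of prime power degree to its critical values. We also characterize eventual stability without assuming postcritical finiteness, and we deduce a zero-density result for the primes at which an orbit meets a given point.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a number field, and let $f\colon\PP^N\to\PP^N$ be a morphism over $K$ given by forms of degree $d\geq2$. Put $D=d^N$. The \emph{postcritical set} $P_f$ is the union of the images of the critical locus under the iterates $f,f^2,\ldots$. The map $f$ is \emph{postcritically finite} (PCF) if $P_f$ is a finite union of hypersurfaces.

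For $x\in\PP^N(K)\smallsetminus P_f$, the sets $f^{-n}(x)$ are the levels of a regular $D$-ary rooted tree $T$, on which the \emph{arboreal Galois group}
\[
H=\varprojlim \Gal\big(K(f^{-n}(x))/K\big)
\]
acts faithfully. The same construction at the generic point $t$ of $\PP^N$ gives the \emph{iterated monodromy group}
\[
G=\varprojlim G_n,\qquad G_n=\Gal\big(K(f^{-n}(t))/K(t)\big),
\]
and specialization embeds $H$ in $G$. By analogy with Serre's open image theorem, one expects $[G:H]$ to be finite unless $x$ is special for a geometric reason. Bridy, Doyle, Ghioca, Hsia and Tucker formulate this question, and extend it to higher dimension, in \cite{BDGHT}.

For $N=1$, Benedetto, Faber, Hutz, Juul and Yasufuku \cite{BFHJY} computed $G$ for the PCF polynomial $-2z^3+3z^2$, and proved that $H=G$ when $x$ satisfies local conditions at $2$ and $3$. Bouw, Ejder and Karemaker \cite{BEK} extended this to other Belyi maps. For PCF maps whose monodromy is a $p$-group, Benedetto, Ghioca, Juul and Tucker \cite{BGJT} showed that the equality $H=G$ is decided at a finite level. In higher dimension, Kummer theory answers the question for multiplication by a prime on an abelian variety: the index is finite precisely when the orbit of $x$ is Zariski dense \cite{Nienhaus}. We have found no finite index theorem in the literature for a PCF map of dimension $N\geq2$ over a number field, apart from maps built from algebraic groups or from maps of $\PP^1$.

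In this paper we prove such a theorem in every dimension, with no local condition on the basepoint. We make two assumptions on the map. The first is arithmetic:
\begin{equation}\label{Eq:dagger}\tag{$\dagger$}
\parbox{0.85\textwidth}{The degree $d$ is a power of a prime $p$, and modulo some prime $\pp$ of $K$ above $p$, the map $f$ is $[X_0^d:\cdots:X_N^d]$ followed by an automorphism of $\PP^N$.}
\end{equation}
The second is that $G$ is a \emph{branch group}. This means that some open subgroup of $G$ can act on the subtree above any one vertex while the rest of $T$ stays fixed; see Section~\ref{Sec:trees}. Subvarieties are closed and irreducible over $\bar K$. A subvariety is \emph{periodic} if some iterate maps it onto itself.

\begin{theorem}\label{Thm:main}
Suppose that $f$ satisfies \eqref{Eq:dagger} and that $G$ is a branch group. Let $x\in\PP^N(K)\smallsetminus P_f$.
\begin{enumerate}
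\item The number of Galois orbits on $f^{-n}(x)$ is bounded independently of $n$ if and only if $x$ lies on no proper periodic subvariety of $\PP^N$.
\item Suppose that $f$ is PCF. Then $[G:H]<\infty$ if and only if the diagonal is the only proper subvariety of $\PP^N\times\PP^N$ that contains $(x,x)$ and is periodic under $f\times f$. In particular, $[G:H]<\infty$ whenever the forward orbit of $x$ is Zariski dense.
\end{enumerate}
\end{theorem}

The property in part (1) is called \emph{eventual stability}. For $N=1$, Jones and Levy \cite{JL} obtain it from \eqref{Eq:dagger} by a generalized Eisenstein criterion.

The cubic of \cite{BFHJY} satisfies both assumptions, and it has natural relatives in higher dimension. View $\PP^N$ as the space of nonconstant tuples $z=(z_0,\ldots,z_{N+1})$ modulo the substitutions $z_i\mapsto az_i+b$. Given integers $m_0,\ldots,m_{N+1}$, set $d=1+\sum m_i$ and define the \emph{critical value map}
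\begin{equation}\label{Eq:cv}
f(z)=\big(P(z_0),\ldots,P(z_{N+1})\big),\qquad\text{where}\quad P'(s)=d\prod_i(s-z_i)^{m_i}.
\end{equation}
The exponents $(1,1,0)$ give $-2z^3+3z^2$. The exponents $(1,1,1,1)$ give the plane quintic map whose coordinates are $a^3(3a^2-5ab-5ac+10bc)$ and its cyclic permutations. Maps of this kind arise in Koch's work on Thurston's pullback map \cite{Koch}.

\begin{theorem}\label{Thm:cv}
Let $N\geq2$, and let $m_0,\ldots,m_{N+1}$ be positive integers such that $d$ is a prime power. Then the map \eqref{Eq:cv} is PCF and satisfies \eqref{Eq:dagger}, its group $G$ is a branch group, and $\ker(G_{n+1}\to G_n)$ contains the product $A_D^{D^n}$ of alternating groups for every $n$. Hence $[G:H]<\infty$ for every number field $K$ and every $x\in\PP^N(K)$ with Zariski dense orbit.
\end{theorem}

Example~\ref{Ex:dense} gives explicit points with dense orbit. As in dimension one, a large Galois group forces a set of primes to be sparse.

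\begin{theorem}\label{Thm:density}
Let $f$ and $x$ be as in Theorem~\ref{Thm:cv}, and let $y\in\PP^N(K)$ be a point whose forward orbit does not contain $x$. Then the primes $\mathfrak P$ of $K$ such that $f^i(y)\equiv x\pmod{\mathfrak P}$ for some $i\geq0$ have natural density zero.
\end{theorem}

\begin{remark}
These results are unconditional, but they do not answer the question of \cite{BDGHT} for all maps. Hypothesis \eqref{Eq:dagger} restricts us to prime power degree, and we do not prove finite index for maps that are not PCF.
\end{remark}

Here is the idea of the proof. Let $(\xi_n)$ be a backward orbit of $x$. The ring of integers of the $p$-adic field generated by $\xi_n$ has a cyclic module of differentials, and we show that the differentials of the coordinates of $\xi_n$ generate this module up to a bounded factor. They therefore define one tangent direction along which every algebraic function with integral values in $K(\xi_n)$ has bounded derivative. Sums over Galois-stable sets of preimages of $\xi_n$ are such functions. Equidistribution allows us to move these sets by monodromy, and the branch property allows us to move them above a single vertex. Since $f$ contracts tangent vectors $p$-adically, a small group $H$ would yield derivatives that are too large in every direction.

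Playing $p$-adic congruences against small height goes back at least to Amoroso and Dvornicich \cite{AD}; it is combined with equidistribution in \cite{Habegger,FP}. Ramification in iterated extensions of one variable is studied in \cite{BP,CD}. Lemma~\ref{Lem:generic} is essentially a theorem of Xie \cite{Xie}. The main new steps are Propositions~\ref{Prop:local} and~\ref{Prop:key}.

The paper is organized as follows. Section~\ref{Sec:trees} collects facts about groups acting on $T$, and Section~\ref{Sec:local} contains the $p$-adic estimates. We prove Theorem~\ref{Thm:main} in Section~\ref{Sec:main}, Theorem~\ref{Thm:cv} in Section~\ref{Sec:cv}, and Theorem~\ref{Thm:density} in Section~\ref{Sec:app}.

\section{Branch groups}\label{Sec:trees}

A vertex $w$ lies \emph{above} $u$ if the path from the root to $w$ passes through $u$. These vertices form a subtree $T(u)$. An \emph{end} is an infinite path $\xi=(\xi_n)_{n\geq0}$ from the root. The ends form a compact space on which $G$ acts transitively.

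A vertex $u$ of the tree over $t$ is itself a generic point of $\PP^N$. So there is an isomorphism $T\cong T(u)$, well defined up to $G$, under which the stabilizer of $u$ in $G$ induces the group $G$ on $T(u)$. We use the following notation.
\begin{itemize}
\item $G(n)=\ker(G\to G_n)$, and $G^{\geom}\subseteq G$ is the iterated monodromy group over $\bar K$.
\item For $J\subseteq G$, the group $J_u\subseteq G$ is the group induced on $T(u)$ by the stabilizer of $u$ in $J$. Thus $H_u$ is the arboreal Galois group of the point $u$ over $K(u)$.
\item For a closed normal subgroup $Q$ of $G$, the group $Q[u]$ acts as $Q$ on $T(u)$ and trivially elsewhere.
\item $Q'$ is the closed commutator subgroup of $Q$.
\end{itemize}

We say that $G$ is a \emph{branch group} if there is a $k$ such that $B=G(k)$ satisfies $B[u]\subseteq G$ for all $u$. For groups such as $G$ this agrees with the usual definition; see \cite[\S2]{FA}. We then have
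\begin{equation}\label{Eq:product}
G(n+k)=\prod_{u\text{ of level }n}B[u].
\end{equation}
The constant field of the tower over $t$ is contained in the field generated by any one subtree. Hence $B[u]\subseteq G^{\geom}$ for $u$ of level one, and after increasing $k$ we may assume that $B\subseteq G^{\geom}$. In particular, $B$ does not change when we enlarge $K$.

Put $e=[G:B]$. The group $B$ has at most $e$ orbits on the ends, so these orbits are open. Fix $k_0$ such that any two ends through the same vertex of level $k_0$ lie in one $B$-orbit.

The first two lemmas are standard; see \cite{Grigorchuk} for the first, which holds equally for finite trees.

\begin{lemma}\label{Lem:comm}
If a closed group $J$ of tree automorphisms is normalized by $Q[u]$ and moves $u$, then $J\supseteq Q'[u]$.
\end{lemma}

\begin{proof}
Let $g\in J$ move $u$, and let $a,b\in Q[u]$. Then $c=a\cdot ga^{-1}g^{-1}$ lies in $J$, and its second factor is supported on $T(gu)$. Hence $aba^{-1}b^{-1}=cbc^{-1}b^{-1}\in J$.
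\end{proof}

\begin{lemma}\label{Lem:goursat}
Let $Q$ be a finite group, and let $Q^*$ be the intersection of its maximal normal subgroups. Suppose that a subgroup $J\subseteq Q^s$ maps onto $(Q/Q^*)^s$, and that its projection to each factor is normal in $Q$. Then $J=Q^s$.
\end{lemma}

\begin{proof}
No projection of $J$ lies in a maximal normal subgroup, so each equals $Q$. By induction on $s$, the group $J$ maps onto $Q^{s-1}$. If $J\neq Q^s$, Goursat's lemma gives surjections from $Q^{s-1}$ and from $Q$ onto a simple group that agree on $J$. Both kill every copy of $Q^*$, contrary to the hypothesis.
\end{proof}

For results related to the second assertion of the next lemma, see \cite{Radi}.

\begin{lemma}\label{Lem:small}
If $f$ is PCF, then $G$ has finitely many open subgroups of each index. If $G$ is also a branch group, then $J'$ is open for every open subgroup $J$ of $G$.
\end{lemma}

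\begin{proof}
Let $\mathcal U$ be the complement of the closure of $P_f$ in $\PP^N$ over a ring of $S$-integers of $K$. For a large finite set $S$, the map $f$ is finite \'etale over $\mathcal U$ and $f^{-1}(\mathcal U)\subseteq\mathcal U$. So $G$ is a quotient of $\pi_1(\mathcal U)$. By \cite{HH}, the fundamental group of a connected scheme that is flat and of finite type over $\ZZ$ has finitely many open subgroups of each index.

By \eqref{Eq:product}, it remains to show that $B'$ is open. The group $B/B'$ is a product of finitely generated $\ZZ_\ell$-modules with $\ell\leq D$. So it suffices to show that every continuous homomorphism $\chi\colon B\to\ZZ_\ell$ vanishes.

Let $u$ have level $n$. The restriction of $\chi$ to $B[u]\cong B$ is invariant under conjugation by $B_u$, and $B\subseteq B_u\subseteq G$. Composing it with the transfer and dividing by $[B_u:B]$, we extend it to a homomorphism $B_u\to e^{-1}\chi(G(n+k))$. Pull this back to the stabilizer of $u$ in $B$, corestrict to $B$, and sum over representatives $u$ of the $B$-orbits on level $n$. The result agrees with $\chi$ on the open subgroup \eqref{Eq:product}, so it equals $\chi$. Thus $e\chi(B)\subseteq\chi(G(n+k))$ for all $n$, and $\chi=0$.
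\end{proof}

We also need two geometric facts.

\begin{lemma}\label{Lem:fiber}
If $y\notin P_f$, then no hypersurface of degree less than $d^n$ contains $f^{-n}(y)$.
\end{lemma}

\begin{proof}
The fiber is a reduced complete intersection of $N$ forms of degree $d^n$, and these forms generate its homogeneous ideal.
\end{proof}

\begin{lemma}\label{Lem:diagonal}
If $G$ is a branch group, then no periodic subvariety lies strictly between the diagonal and $\PP^N\times\PP^N$.
\end{lemma}

\begin{proof}
Let $V$ be such a subvariety, of dimension $N+s$ with $0<s<N$. For a generic point $y$ of $\PP^N$, the fiber $V_y=\{z:(y,z)\in V\}$ has pure dimension $s$ and some degree $c$ independent of $y$. Let $n$ be a multiple of the period of $V$, let $y\in f^{-n}(t)$, and let $W$ be a component of $V_y$ through $y$. Then $f^n$ maps $W$ onto a component of $V_t$ with degree at least $d^{ns}/c$. The fiber of this map over $t$ is reduced, so $V_y$ contains at least $d^{ns}/c$ vertices of level $n$.

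Fix $j$ with $d^{j-k_0}>c$. For large $n$, one of these vertices lies above a vertex $u$ of level $n-j$ that is not below $y$. The group $B[u]$ fixes $y$ and the constants, so it preserves $V_y$. Hence $V_y$ contains a whole fiber of $f^{j-k_0}$. But $V_y$ lies on a hypersurface of degree at most $c$, contradicting Lemma~\ref{Lem:fiber}.
\end{proof}

\section{Ramification along a backward orbit}\label{Sec:local}

Assume \eqref{Eq:dagger}. Choose $b\geq1$ such that $f^b$ reduces to the $q$-th power map, where $q=d^b$ and $\FF_q$ contains the residue field of $\pp$. Let $X$ be $\PP^N$ or $\PP^N\times\PP^N$, let $\nu=\dim X$, and let $F\colon X\to X$ act as $f^b$ on each factor.

Fix an embedding $\bar K\subset\CC_p$ inducing $\pp$, a uniformizer $\pi$ of $K_\pp$, and the valuation $v$ with $v(\pi)=1$. The valuation of a vector is the least valuation of its entries. Let $E\subset\CC_p$ be the completed maximal unramified extension of $K_\pp$.

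A \emph{backward orbit} is a sequence $\xi_n\in X(\bar K)$ with $\xi_0\in X(K)$ and $F(\xi_{n+1})=\xi_n$. All $\xi_n$ have the same reduction, so they have integral coordinates in one standard affine chart. In this chart
\[
F(z)=(z_1^q,\ldots,z_\nu^q)+\pi h(z),
\]
where the entries of $h$ are quotients of integral polynomials whose denominators are $1$ modulo $\pi$. In particular, the Jacobian matrix $F'$ is divisible by $\pi$.

We recall Fontaine's rings \cite[Ch.~1--2]{FF}. Let $\bA$ be the ring of ramified Witt vectors of $\OO_{\CC_p}^\flat$, formed over the unramified extension of $K_\pp$ with residue field $\FF_q$. It is a domain containing $\OO_E$. It has an $\OO_{K_\pp}$-linear automorphism $\varphi$ with $\varphi(a)\equiv a^q\pmod\pi$, and a surjection $\theta\colon\bA\to\OO_{\CC_p}$ with kernel generated by $\varpi=\pi-[\pi^\flat]$. It is complete and separated with respect to $I=(\pi,\varpi)$. The $\varpi$-adic completion $\bB$ of $\bA[1/\pi]$ is a discrete valuation ring with residue field $\CC_p$. It contains $\bA$ and the algebraic closure of $E$, and $\bA\cap\varpi^r\bB=\varpi^r\bA$.

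The map $F$ turns a congruence modulo $I^i$, with $i\geq1$, into a congruence modulo $I^{i+1}$. So for any lifts $a_n\in\bA^\nu$ of $\xi_n$, the limit $\tilde\xi_n=\lim_jF^j(a_{n+j})$ exists, and
\begin{equation}\label{Eq:lift}
\theta(\tilde\xi_n)=\xi_n,\qquad F(\tilde\xi_{n+1})=\tilde\xi_n,\qquad\varphi(\tilde\xi_{n+1})=\tilde\xi_n.
\end{equation}
The last equality holds because its two sides are $F$-compatible sequences that agree modulo $\pi$.

Call $\xi$ \emph{generic} if every proper closed subset of $X$ contains only finitely many $\xi_n$.

\begin{lemma}\label{Lem:generic}
If $\xi$ is not generic, then there is a proper periodic subvariety through $\xi_0$ whose conjugates over $K$ contain all the $\xi_n$.
\end{lemma}

\begin{proof}
Suppose that $Q\in\OO_K[z]$ vanishes at infinitely many $\xi_n$. By \eqref{Eq:lift}, $Q(\tilde\xi_0)$ is divisible by $\varphi^n(\varpi)$ for these $n$. The $\varphi^n(\varpi)$ are prime elements of $I$, and no two are associate, as one sees modulo $\pi$. So $Q(\tilde\xi_0)\in\bigcap I^i=0$, and \eqref{Eq:lift} gives $Q(\xi_n)=0$ for all $n$.

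Thus all infinite subsequences of $\xi$ have the same Zariski closure $V$ over $K$, and $V\neq X$. It follows that $V$ is irreducible over $K$ and that $F(V)=V$. Its geometric components are periodic and conjugate, and each contains the rational point $\xi_0$.
\end{proof}

For a finite extension $L/E$, let $\delta(L)$ be the valuation of its different. Put $L_n=E(\xi_n)$ and $\delta_n=\delta(L_n)$. The next proof uses a simple case of the relation between differents and $\bB$ studied in \cite{Colmez}.

\begin{lemma}\label{Lem:linear}
If $\xi$ is not constant, then $\liminf\delta_n/n>0$.
\end{lemma}

\begin{proof}
If $\tilde\xi_0=\xi_0$, then $\tilde\xi_n=\varphi^{-n}(\xi_0)=\xi_0$, and $\xi$ is constant. So $\xi_0-\tilde\xi_0\neq0$ in $\bB^\nu$. The $\varpi$-adic order of $\xi_n-\tilde\xi_n$ is positive and nonincreasing in $n$, so it equals some integer $r\geq1$ for all large $n$. Let $\omega_n\in\CC_p^\nu$ be the residue of $(\xi_n-\tilde\xi_n)/\varpi^r$. Taylor's formula gives $\omega_{n-1}=F'(\xi_n)\omega_n$, and hence $v(\omega_n)\leq-n+O(1)$.

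Write $\OO_{L_n}=\OO_E[\alpha]$, let $P$ be the minimal polynomial of $\alpha$, and put $m=\lceil\delta_n\rceil$. Choose $a,c\in\bA$ with $\theta(a)=\alpha$ and $\theta(c)P'(\alpha)=\pi^m$. Let $R$ be the image of $\bA[\varpi/\pi^{2m}]$ in $\bB/\varpi^{r+1}$, and let $\mathfrak n$ be its nilpotent ideal generated by $\varpi/\pi^{2m}$. The polynomial $\pi^{-2m}P(a+c\pi^mY)$ has coefficients in $R$, constant term in $\mathfrak n$, and linear coefficient in $1+\mathfrak n$. By Hensel's lemma it has a root in $\mathfrak n$, and the corresponding root of $P$ must be $\alpha$. Therefore
\[
\pi^{2mr}\OO_{L_n}\subseteq\bA+\varpi^{r+1}\bB .
\]
This gives $v(\omega_n)\geq-2mr$, and the lemma follows.
\end{proof}

Let $L/E$ be finite with uniformizer $\alpha$. The rule $\partial g(\alpha)=g'(\alpha)$, for $g\in\OO_E[Y]$, defines a derivation from $\OO_L$ to $\OO_L$ modulo the different. For $y\in\OO_L^\nu$, put
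\[
\beta(y,L)=\min\{v(\partial y),\delta(L)\}.
\]
Let $L'/L$ be finite with uniformizer $\alpha'$, and write $\alpha=g(\alpha')$. The different of $L'/L$ is the annihilator of $\Omega_{\OO_{L'}/\OO_L}$, so it is generated by $g'(\alpha')$ and the different of $L'/E$. The chain rule then gives
\begin{equation}\label{Eq:beta}
\beta(y,L')=\beta(y,L)+\delta(L')-\delta(L).
\end{equation}

\begin{lemma}\label{Lem:correct}
Given $J\geq0$ and $\epsilon>0$, there is a constant $C(J,\epsilon)$ with the following property. Let $L/E$ be finite, let $y\in\OO_{\CC_p}^\nu$ satisfy $F(y)\in\OO_L^\nu$, and put $L'=L(y)$. If $v(\det F'(y))\leq J$ and $\delta(L')-\delta(L)\geq\epsilon$, then $\beta(F(y),L')\leq C(J,\epsilon)$.
\end{lemma}

\begin{proof}
We may take $\epsilon$ rational. Put $\beta=\beta(F(y),L')$ and $\rho=\epsilon/q^\nu$. Let $\alpha$ be a uniformizer of $L'$, with minimal polynomial $P$ over $E$, and let $\mathbb D=\{s\in\CC_p:v(s-\alpha)\geq\rho\}$. We have $\delta(L')-\delta(L)=\sum v(\alpha-\sigma\alpha)$, summed over fewer than $q^\nu$ nontrivial $L$-embeddings $\sigma$ of $L'$. So $\sigma\alpha\in\mathbb D$ for one of them.

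Let $g=\sum g_iY^i\in\OO_E[Y]$ satisfy $\deg g\leq\deg P$ and $v(g'(\alpha))\geq\beta$. The nonzero terms of $g'(\alpha)$ have distinct valuations, so $v(ig_i)\geq\beta-1$. Since $j\binom ij=i\binom{i-1}{j-1}$, the $j$-th Taylor coefficient of $g$ at $\alpha$ has valuation at least $\beta-1-v(j)$. Thus
\begin{equation}\label{Eq:flat}
v\big(g(s)-g(\alpha)\big)\geq\beta-C_1\qquad\text{for }s\in\mathbb D,
\end{equation}
where $C_1=1+\max_{j\geq1}(v(j)-j\rho)$.

Write $y=u(\alpha)$ and $F(y)=g(\alpha)$, with vectors $u,g$ of polynomials over $\OO_E$ of degree less than $\deg P$. The numerators of $F\circ u-g$ are divisible by $P$. Applying \eqref{Eq:flat} to $P$ and to the entries of $g$, we get
\[
v\big(F(u(s))-F(y)\big)\geq\beta-C_1\qquad\text{for }s\in\mathbb D.
\]
On the other hand, Taylor's formula shows that $v(F(z)-F(y))\leq v(z-y)+J$ whenever $v(z-y)>J$. As $\sigma y\neq y$ and $F(\sigma y)=F(y)$, it follows that $v(u(\sigma\alpha)-y)\leq J$. The minimum of $v(u(s)-y)$ over a closed disk centered at $\alpha$ varies continuously with the radius, and tends to infinity as the disk shrinks. So some $s\in\mathbb D$ has $J<v(u(s)-y)\leq J+1$. For this $s$ we obtain $\beta-C_1\leq2J+1$.
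\end{proof}

Write $K(X)=K(t)$, where $t=(t_1,\ldots,t_\nu)$ are the coordinates of our chart. A \emph{Gauss valuation} on a finite extension of $K(t)$ is an extension of the valuation that assigns to a polynomial in $t$ the least valuation of its coefficients. We use Yuan's equidistribution theorem in the following form.

\begin{theorem}[Yuan]\label{Thm:yuan}
Let $M/K(t)$ be a finite Galois extension, and let $Z$ be the normalization of $X$ in $M$. Let $\xi$ be generic, let $z_n\in Z(\bar K)$ lie over $\xi_n$, and let $\psi_1,\ldots,\psi_a\in M^\times$. Choose $\sigma\in\Gal(\bar K/K)$ according to Haar measure. As $n\to\infty$, the vector $\big(v(\sigma\psi_i(z_n))\big)_i$ converges in distribution to $\big(w(\psi_i)\big)_i$, where $w$ is uniformly distributed among the Gauss valuations of $M$.
\end{theorem}

Indeed, pull back $\OO(1)$, or $\OO(1,1)$, to $Z$ with its canonical adelic metric. The pullback is ample and semipositive, and $Z$ has height zero. The points $z_n$ are generic, of height $q^{-n}\hat h(\xi_0)\to0$. So \cite[Thm.~3.1]{Yuan} applies over the constant field of $Z$, at the places above $\pp$. The limit measure is invariant under $\Gal(M/K(t))$. By good reduction it pushes forward to the point mass at the Gauss point of $X$.

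\begin{proposition}\label{Prop:local}
There is a constant $C_0$ with the following property. If $\xi$ is generic, then for almost every $\sigma\in\Gal(\bar K/K)$, the fields $L_n=E(\sigma\xi_n)$ satisfy $\delta(L_n)\to\infty$, and $\beta(\sigma\xi_n,L_n)\leq C_0$ for all large $n$.
\end{proposition}

\begin{proof}
Write $\det F'=\pi^{J-1}h_0$, where $h_0$ is integral with nonzero reduction. We have $h_0(F(z))\equiv h_0(z)^q\pmod\pi$. So if $v(h_0(\sigma\xi_n))<1$ for one $n$, then the same holds for all later $n$. By Theorem~\ref{Thm:yuan}, this happens for almost every $\sigma$. Replacing $\xi$ by $\sigma\xi$, we may assume that $v(\det F'(\xi_n))\leq J$ for all large $n$.

Put $\beta_n=\beta(\xi_n,L_n)$ and $\epsilon_n=\delta_{n+1}-\delta_n$. The chain rule and \eqref{Eq:beta} give
\begin{equation}\label{Eq:recursion}
\min\{\beta_{n+1}+1,\delta_{n+1}\}\leq\beta(\xi_n,L_{n+1})=\beta_n+\epsilon_n.
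\end{equation}
By Lemma~\ref{Lem:linear}, $\delta_n\to\infty$, and $\epsilon_n$ exceeds some fixed $\epsilon>0$ infinitely often. For these $n$, Lemma~\ref{Lem:correct} bounds the right side of \eqref{Eq:recursion}. Hence $\beta_n<\delta_n$ for some large $n$. By \eqref{Eq:recursion}, this inequality persists, and from then on
\[
\beta_{n+1}\leq\beta_n+\epsilon_n-1.
\]
If $\epsilon_n<1/2$, then $\beta_{n+1}<\beta_n-1/2$. If $\epsilon_n\geq1/2$, then $\beta_{n+1}\leq C(J,1/2)$. Since $\beta_n\geq0$, we may take $C_0=C(J,1/2)$.
\end{proof}

\section{Main Theorem}\label{Sec:main}

Keep the notation of Section~\ref{Sec:local}, and fix a generic backward orbit $\xi$. Put
\[
M_\ell=K\big(F^{-\ell}(t)\big)\qquad\text{and}\qquad\Gamma_\ell=\Gal(M_\ell/K(t)).
\]
For large $n$, the point $\xi_n$ is unramified in $M_\ell$, and the Galois group of $F^{-\ell}(\xi_n)$ over $K(\xi_n)$ is a decomposition group in $\Gamma_\ell$. Call a subgroup of $\Gamma_\ell$ \emph{recurrent} if it arises in this way for infinitely many $n$. For fixed $\ell$ and all large $n$, the decomposition groups over $\xi_n$ are recurrent. We write $\nabla$ for the gradient with respect to $t$.

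\begin{lemma}\label{Lem:direction}
Let $\Lambda\subseteq\Gamma_\ell$ be recurrent, and let $w$ be a Gauss valuation of $M_\ell$. Let $\psi_1,\ldots,\psi_a\in M_\ell$ be fixed by $\Lambda$ and satisfy $w(\psi_i)>0$. Then there is a vector $\tau\in M_\ell^\nu$ with
\[
w(\tau)=0\qquad\text{and}\qquad w(\nabla\psi_i\cdot\tau)\geq-C_0\quad\text{for all }i.
\]
\end{lemma}

\begin{proof}
We may assume that all $\psi_i$ are nonzero and that the matrix $\Psi$ with rows $\nabla\psi_i$ has rank $\nu$. For such a matrix over a valued field, let $\mu_i$ be the least valuation of an $i\times i$ minor. By the theory of elementary divisors, $\mu_\nu-\mu_{\nu-1}$ is the largest valuation of $\Psi\tau$ among vectors $\tau$ of valuation zero. We must show that this number is at least $-C_0$ at $w$.

Choose polynomials $Q_i(t,Y)$ over $\OO_K$ with $Q_i(t,\psi_i)=0$ and $\eta_i:=\partial_YQ_i(t,\psi_i)\neq0$. Take points $z_n$ over $\xi_n$ with decomposition group $\Lambda$, for infinitely many $n$. Then $\psi_i(z_n)\in K(\xi_n)$ for large $n$. By Theorem~\ref{Thm:yuan} and Proposition~\ref{Prop:local}, we may replace each pair $(\xi_n,z_n)$ by a Galois conjugate so that:
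\begin{itemize}
\item the valuations at $z_n$ of the $\psi_i$, the $\eta_i$ and the minors of $\Psi$ tend to their valuations at $w$;
\item $\delta(L_n)\to\infty$ and $\beta(\xi_n,L_n)\leq C_0$, where $L_n=E(\xi_n)$.
\end{itemize}
Let $\tau_n\in\OO_{L_n}^\nu$ represent $\partial\xi_n$. For large $n$ we have $v(\tau_n)\leq C_0$ and $\psi_i(z_n)\in\OO_{L_n}$. Applying $\partial$ to $Q_i(\xi_n,\psi_i(z_n))=0$ gives
\[
\eta_i(z_n)\big(\partial(\psi_i(z_n))-\nabla\psi_i(z_n)\cdot\tau_n\big)\equiv0
\]
modulo the different. Since $v(\eta_i(z_n))$ is bounded, $\Psi(z_n)\tau_n$ is integral for large $n$. So $\mu_\nu-\mu_{\nu-1}\geq-C_0$ for the matrix $\Psi(z_n)$. Now let $n\to\infty$.
\end{proof}

Given $j$ and $r$, a \emph{frame at} $u\in F^{-j}(t)$ is a $K$-embedding $\iota\colon M_r\to M_{j+r}$ with $\iota(t)=u$. The group $\Gamma_{j+r}$ acts on the set of all frames. If $\iota_0$ is a frame at $u$, then the frames at $u$ are the $\iota_0g$ with $g\in\Gamma_r$. The next result limits the ways in which monodromy can alter a Galois-stable set at a single vertex.

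\begin{proposition}\label{Prop:key}
For every $r$ there is a $j$ with the following property. Let $S$ be a set of frames that is stable under a recurrent subgroup $\Lambda\subseteq\Gamma_{j+r}$, and let $\gamma_0,\ldots,\gamma_\nu\in\Gamma_{j+r}$. Suppose that the differences of indicator functions
\[
\chi_i=1_{\gamma_iS}-1_S\qquad(0\leq i\leq\nu)
\]
are all supported on the frames at one vertex $u$. Then $\chi_0,\ldots,\chi_\nu$ are linearly dependent over $\QQ$.
\end{proposition}

\begin{proof}
Choose a basis of $M_r$ over $K(t)$ whose members have positive value under every Gauss valuation. Let $\Phi$ consist of this basis and its products with $t_1,\ldots,t_\nu$. For $\phi\in\Phi$, the sum $\psi_\phi=\sum_{\iota\in S}\iota\phi$ is fixed by $\Lambda$. Since $F$ has good reduction, every frame pulls Gauss valuations back to Gauss valuations. So $\psi_\phi$ has positive value under every Gauss valuation of $M_{j+r}$.

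Fix one such valuation $w$. Applying Lemma~\ref{Lem:direction} to $w\circ\gamma_i$, we get vectors $\tau_i$ with $w(\tau_i)=0$ and $w(\nabla(\gamma_i\psi_\phi)\cdot\tau_i)\geq-C_0$ for all $\phi$. These $\nu+1$ vectors satisfy a relation $\sum c_i\tau_i=0$ with $\min w(c_i)=0$. Put
\[
y_i=c_i\,(F^j)'(u)^{-1}\tau_i.
\]
Since $(F^j)'(u)$ is divisible by $\pi^j$, we have $\min w(y_i)\leq-j$. For a frame $\iota$ at $u$, the chain rule gives $\nabla(\iota\phi)=\iota(\nabla\phi)(F^j)'(u)^{-1}$. Therefore
\begin{equation}\label{Eq:key}
\sum_ic_i\nabla(\gamma_i\psi_\phi)\cdot\tau_i
=\sum_ic_i\nabla(\gamma_i\psi_\phi-\psi_\phi)\cdot\tau_i
=\sum_i\sum_{\iota\text{ at }u}\chi_i(\iota)\,\iota(\nabla\phi)\cdot y_i,
\end{equation}
and this quantity has valuation at least $-C_0$ for every $\phi\in\Phi$.

Suppose that the $\chi_i$ are independent. As $\phi$ varies, the right side of \eqref{Eq:key} defines a linear map $\mathcal L$ of $(y_0,\ldots,y_\nu)$. We claim that $\mathcal L$ is injective. Given a tuple in its kernel, put $Y_\iota=\sum_i\chi_i(\iota)y_i$. For $\phi$ in our basis, subtract $u_a$ times the equation for $\phi$ from the equation for $t_a\phi$. Letting $a$ vary, we find $\sum_\iota\iota(\phi)Y_\iota=0$. The square matrix $(\iota\phi)$ is invertible, so all $Y_\iota$ vanish, and hence so do all $y_i$.

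The matrix of $\mathcal L$ is the image under $\iota_0$ of a matrix over $M_r$ that depends only on the functions $g\mapsto\chi_i(\iota_0g)$ from $\Gamma_r$ to $\{0,\pm1\}$. There are finitely many such matrices, and finitely many possibilities for $w\circ\iota_0$. So $w(\mathcal Ly)\leq w(y)+C_2$, with $C_2$ depending on $r$ but not on $j$. Thus $-C_0\leq-j+C_2$, which is false for large $j$.
\end{proof}

We return to the setting of Theorem~\ref{Thm:main}. From now on, ends are indexed by the levels of the tree of $f$, so an end $\xi$ yields the backward orbit $(\xi_{bn})$ of $F$.

\begin{proposition}\label{Prop:finitelevel}
Suppose that $x$ lies on no proper periodic subvariety. Then $H$ has finitely many orbits on the ends. Moreover, for each $r$, we have $H_uG(r)\supseteq B$ for all but finitely many vertices $u$.
\end{proposition}

\begin{proof}
Fix an end $\xi$. The corresponding backward orbit in $X=\PP^N$ is generic by Lemma~\ref{Lem:generic}. At first we take $n$, $r$ and $s$ divisible by $b$.

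Apply Proposition~\ref{Prop:key}, with $r/b$ in place of $r$, to the Galois group $\Lambda$ over $K(\xi_{n-bj})$ and the set $S=\Lambda\iota_0$. Here $\iota_0$ is a frame at the vertex $u$ that specializes to $\xi_n$. The frames of $S$ at $u$ form the set $\iota_0\bar H$, where $\bar H$ is the image of $H_{\xi_n}$ in $G_r$. The element of $B[u]$ corresponding to $\kappa\in B$ replaces this set by $\iota_0\kappa\bar H$, and fixes all frames at other vertices. Distinct nontrivial cosets $\kappa\bar H$ give independent functions $\chi$. So for fixed $r$ and all large $n$,
\begin{equation}\label{Eq:index}
\big[B:B\cap H_{\xi_n}G(r)\big]\leq N+1.
\end{equation}

Choose $s$ with $D^s\geq e(N+1)^2$. By \eqref{Eq:index}, for large $n$ the vertex $\xi_n$ has $N+1$ conjugates $u_0,\ldots,u_N$ above $\xi_{n-s}$. Suppose that $H_{\xi_n}G(r)\not\supseteq B$. Then for each $i$, some $\kappa_i\in B[u_i]$ acts on the first $r$ levels of $T(u_i)$ differently from every element of $H_{u_i}$. On $T(\xi_{n-s})$, the $N+2$ elements $1,\kappa_0,\ldots,\kappa_N$ lie in $B$ and in distinct cosets of $H_{\xi_{n-s}}G(r+s)$. This contradicts \eqref{Eq:index} for large $n$.

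Hence $H_{\xi_n}G(r)\supseteq B$ for all large $n$ divisible by $b$. Since $r$ is arbitrary and $B[u]\subseteq B$, the same holds for all large $n$. Taking $r>k_0$, we see that the stabilizer of $\xi_n$ in $H$ is transitive on $f^{-1}(\xi_n)$ for all large $n$. So the orbit of $\xi$ is open. By compactness there are finitely many orbits. Every vertex is then conjugate to a vertex on one of finitely many ends, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}(1)]
Sufficiency follows from Proposition~\ref{Prop:finitelevel}. Conversely, let $V$ be a proper subvariety through $x$ with $f^a(V)=V$. Choose an end $\xi$ with $\xi_{an}\in V$ for all $n$. If the number of orbits were bounded, the orbit of $\xi$ would be open. The conjugates of $V$ would then contain whole fibers of arbitrarily high iterates, contradicting Lemma~\ref{Lem:fiber}.
\end{proof}

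For the rest of this section, $f$ is PCF.

\begin{proposition}\label{Prop:vertex}
Suppose that $x$ lies on no proper periodic subvariety. Then there is an $m$ such that $H_u\supseteq B$ for every vertex $u$ of level at least $m$.
\end{proposition}

\begin{proof}
Every finite simple quotient of $B$ has order at most $D!$. By Lemma~\ref{Lem:small}, there is an $r>k$ such that $G(r-1)$ lies in every maximal open normal subgroup of $B$. Choose $m$ such that $H_uG(r)\supseteq B$ for all $u$ of level at least $m$. We show by induction on $n\geq r$ that $H_uG(n)\supseteq B$ for all such $u$.

Assume this for $n$, and put $Q=B/G(n)$. By \eqref{Eq:product}, $G(k+1)/G(n+1)=Q^D$. Let $J$ be the intersection of $Q^D$ with the image of $H_u$ in $G_{n+1}$. Then $J$ maps onto $G(k+1)/G(r)=(B/G(r-1))^D$, and hence onto $(Q/Q^*)^D$. The projection of $J$ to the factor at $w\in f^{-1}(u)$ is normalized by $H_w$, whose image in $G_n$ contains $Q$. Lemma~\ref{Lem:goursat} gives $J=Q^D$. So $H_uG(n+1)$ contains $G(r)$, and therefore it contains $B$.
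\end{proof}

It remains to show that different subtrees are almost independent. Assume that $x$ satisfies the condition in Theorem~\ref{Thm:main}(2). Then $x$ lies on no proper periodic subvariety $V$, as one sees by considering $V\times\PP^N$. Take $m$ from Proposition~\ref{Prop:vertex}, and replace $K$ by $K(f^{-m}(x))$, adjusting $b$ accordingly. Now $H$ fixes every vertex $u$ of level $m$, and $H_u$ is open in $G$. In particular, $H_u$ contains $B[w]$ for all sufficiently high vertices $w$ above $u$.

\begin{lemma}\label{Lem:pair}
If $\xi\neq\xi'$ are ends, then the stabilizer of $\xi$ in $H$ does not fix $\xi'$.
\end{lemma}

\begin{proof}
Suppose that it does. Let $U_n$ and $V_n$ be the stabilizers in $H$ of $\xi_n$ and $\xi_n'$. All orbits are open, so their indices lie between $\eta D^n$ and $D^n$ for some $\eta>0$. Throughout, $n$ is large.

\medskip\noindent\textbf{Step 1.} We show that $U_{n+c}\subseteq V_n$ for a constant $c$. Choose $c_1$ with $\eta D^{c_1}>1$. Then some $h\in V_n$ moves $w=\xi_{n+c_1}$. If $g\in H$ acts on $T(\xi_m)$ as an element of $B[w]$, then $hgh^{-1}$ fixes $\xi$, and so $g\in V_n$. Thus the orbit $V_n\xi$ contains all ends through $\xi_{n+c}$, where $c=c_1+k_0$. As $V_n$ contains the stabilizer of $\xi$, the claim follows.

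\medskip\noindent\textbf{Step 2.} Let $\Sigma$ be the $H$-orbit of $(\xi_n,\xi_n')$. By Step~1, each first coordinate occurs in at most $D^c$ pairs of $\Sigma$. Choose $s$ with $\eta D^s>eD^c$, and put $w=\xi_{n-s}$. The pairs of $\Sigma$ with first coordinate above $w$ form an orbit of $U_{n-s}$, so they have at least $\eta D^s$ different second coordinates. If $B[w]\times1$ preserved $\Sigma$, they would have at most $eD^c$. So $B[w]\times1$ does not preserve $\Sigma$, and the same is true for each conjugate of $w$.

\medskip\noindent\textbf{Step 3.} Choose $s'$ with $D^{s'-s}>2N$. Since the orbit of $\xi$ is open, $w$ has distinct conjugates $w_0,\ldots,w_{2N}$ above $\xi_{n-s'}$. Choose $\gamma_i\in B[w_i]\times1$ with $\gamma_i\Sigma\neq\Sigma$. The functions $1_{\gamma_i\Sigma}-1_\Sigma$ are nonzero and have disjoint supports. By Step~1, these supports all lie above the pair $(\xi_{n-br},\xi'_{n-br})$, where $r$ is a fixed integer with $br\geq s'+c$.

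By Lemma~\ref{Lem:generic} and the hypothesis on $x$, the pair $(\xi,\xi')$ gives a generic backward orbit in $X=\PP^N\times\PP^N$. Take $j$ from Proposition~\ref{Prop:key} and $n$ divisible by $b$, and consider the tree of $F$ rooted at $(\xi_{n-br-bj},\xi'_{n-br-bj})$. The $\gamma_i$ act on it as elements of $\Gamma_{j+r}$, because the geometric iterated monodromy group of $f\times f$ is $G^{\geom}\times G^{\geom}$. Fix $\zeta\in F^{-r}(t)$, and let $S$ be the set of frames $\iota$ for which $\iota(\zeta)$ specializes into $\Sigma$. Then $S$ is stable under the decomposition group. The $2N+1$ functions $1_{\gamma_iS}-1_S$ are independent and are supported at one vertex, contradicting Proposition~\ref{Prop:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}(2)]
We first prove sufficiency, with $K$ enlarged as above. For a vertex $u'$ of level $m$, let $J(u')$ be the normal subgroup of $H$ acting trivially on $T(u')$.

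\medskip\noindent\textbf{Claim.} If $u\neq u'$ have level $m$, then $J(u')$ moves every end through $u$.

Suppose that $J(u')$ fixes such an end $\xi$. Then it acts trivially on the open set $\mathcal E=H\xi$, so $H$ acts on $\mathcal E$ through $H_{u'}$. For large $n$, the groups $B[w]$, with $w$ of level $n$ above $u'$, generate an open subgroup of $H_{u'}$. As $\mathcal E$ is infinite, one of them moves $\xi$.

The preimage of $B[w]$ in $H$ is normalized by the stabilizer of $w$, whose image in $H_u$ contains $B[\xi_i]$ for large $i$. So if $B[w]$ moves $\xi$, then by Lemma~\ref{Lem:comm} its action on $\mathcal E$ contains $B'[\xi_i]$ for all large $i$. The group $B'$ is nonabelian by Lemma~\ref{Lem:small}, while the groups $B[w]$ commute with one another. Hence there is exactly one vertex $w_n$ of level $n$ above $u'$ for which $B[w_n]$ moves $\xi$. The $w_n$ lie on an end through $u'$, and this end is fixed by the stabilizer of $\xi$. This contradicts Lemma~\ref{Lem:pair} and proves the Claim.

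\medskip
By the Claim, Lemmas~\ref{Lem:comm} and~\ref{Lem:small}, and compactness, the image of $J(u')$ in $H_u$ is open. Form an iterated commutator of the groups $J(u')$ over all $u'\neq u$. It acts trivially outside $T(u)$, and its image in $H_u$ is open by Lemma~\ref{Lem:small}. So $H$ contains $B[w]$ for all sufficiently high vertices $w$, and $H$ is open by \eqref{Eq:product}.

Conversely, suppose that $H$ is open. Let $V$ be a proper periodic subvariety through $(x,x)$, and let $a$ be a common multiple of $b$ and its period. Choose ends with $(\xi_{an},\xi'_{an})\in V$ for all $n$. If $\xi\neq\xi'$, then the arboreal group over a field of definition of $V$ contains $B[\xi_i]\times B[\xi_i']$ for large $i$. So $V$ contains products of two whole fibers of arbitrarily high iterates, contradicting Lemma~\ref{Lem:fiber}. Hence $\xi=\xi'$. This end is generic by part~(1) and Lemma~\ref{Lem:generic}. So $V$ contains the diagonal, and equals it by Lemma~\ref{Lem:diagonal}.

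Finally, if the forward orbit of $x$ is Zariski dense, then so is its orbit under any iterate. Every periodic subvariety through $(x,x)$ then contains the diagonal, and Lemma~\ref{Lem:diagonal} shows that the condition in (2) holds.
\end{proof}

\section{The critical value maps}\label{Sec:cv}

Let $f$ be as in Theorem~\ref{Thm:cv}, and let $p$ be the prime dividing $d$. Note that $d\geq5$ and $D\geq25$. The map $f$ pulls back the linear form $z_i-z_j$ to
\[
f_{ij}=P(z_i)-P(z_j)=d\int_{z_j}^{z_i}\prod_l(s-z_l)^{m_l}\,ds.
\]
For $0<a<d$, the fraction $d/a$ is divisible by $p$. So $P(s)-P(0)\equiv s^d$ and $f_{ij}\equiv(z_i-z_j)^d$ modulo $p$. Hence $f$ is a morphism and satisfies \eqref{Eq:dagger}.

The substitution $s=z_j+\lambda(z_i-z_j)$ shows that $f_{ij}$ vanishes to order exactly $e_{ij}=m_i+m_j+1$ along the hyperplane $\Pi_{ij}=\{z_i=z_j\}$. In particular, $f(\Pi_{ij})=\Pi_{ij}$. The sum $\sum_{i<j}(e_{ij}-1)=(N+1)(d-1)$ is the degree of the ramification divisor, so $f$ is ramified only along the $\Pi_{ij}$. Thus $f$ is PCF, with $P_f=\bigcup\Pi_{ij}$.

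The group $G_1^{\geom}$ is generated by the conjugates of the local monodromies $g_{ij}$ around the $\Pi_{ij}$. The permutation $g_{ij}$ has $d^{N-1}$ cycles of length $e_{ij}\geq3$ and fixes the remaining points. Its fixed points make up a proportion $1-e_{ij}/d\geq2/d$ of the fiber.

The map $f$ is a Hurwitz cover. Alternating and symmetric monodromy of such covers is studied in \cite{Kluitmann,RV}. We give a direct proof for our family; it uses the classification of finite simple groups through \cite{Guralnick}.

\begin{lemma}
The group $G_1^{\geom}$ is primitive.
\end{lemma}

\begin{proof}
Otherwise, $f$ factors over $\CC$ as $\PP^N\xrightarrow{\,h\,}Y\xrightarrow{\,g\,}\PP^N$, with $Y$ normal and both maps finite of degree greater than one. We may assume that $h$ does not factor further. Let $\mathcal A$ be the set of pairs $ij$ such that $g$ is branched over $\Pi_{ij}$. Since affine space is simply connected, $|\mathcal A|\geq2$.

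For $ij\in\mathcal A$, let $Y_{ij}$ be a prime divisor over $\Pi_{ij}$ along which $g$ ramifies. Then $f$ ramifies along all of $h^{-1}(Y_{ij})$, so $h^{-1}(Y_{ij})=\Pi_{ij}$. Let $\lambda=(z_i-z_j)/(z_k-z_l)$, with distinct pairs $ij,kl\in\mathcal A$. Comparing divisors, we see that $\lambda^{\deg h}$ is a constant times the norm of $\lambda$ to $\CC(Y)$. If $\lambda\notin\CC(Y)$, then $h$ is a cyclic cover, so $f\circ\gamma=f$ for an automorphism $\gamma\neq1$ of $\PP^N$. But such a $\gamma$ preserves every $\Pi_{ij}$, which forces $\gamma=1$. Hence $\lambda\in\CC(Y)$.

Let $U$ be the span of the forms $z_i-z_j$ with $ij\in\mathcal A$, and let $\rho$ be the linear projection defined by $U$. It factors through $h$, so it is not birational. Thus the graph on $\{0,\ldots,N+1\}$ with edge set $\mathcal A$ is disconnected.

A general fiber $W$ of $\rho$ is an affine space missing the branch locus of $g$. So $g^{-1}(W)$ is a disjoint union of affine spaces, on each of which every $\lambda$ is a unit and hence constant. Therefore $\rho$ is constant on each component of $f^{-1}(W)$. Comparing dimensions, we see that $\rho\circ f$ is constant on the general fiber of $\rho$. Since $f_{ij}$ and $f_{kl}$ are coprime, it follows that $f_{ij}\in\CC[U]$ for $ij\in\mathcal A$.

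Let $C$ be the component of the graph containing $i$ and $j$, and add a variable $c$ to every $z_l$ with $l\notin C$. This does not change the forms in $U$. But it turns $f_{ij}$ into a polynomial in $c$ of positive degree, with leading coefficient $\pm d\int_{z_j}^{z_i}\prod_{l\in C}(s-z_l)^{m_l}\,ds\neq0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{Lem:alt}
We have $G_1^{\geom}\supseteq A_D$ and $\ker(G_2^{\geom}\to G_1^{\geom})\supseteq A_D^D$.
\end{lemma}

\begin{proof}
By the O'Nan--Scott theorem \cite{LPS} and Guralnick's theorem \cite{Guralnick}, a primitive group of prime power degree $D\notin\{11,23,27\}$ that does not contain $A_D$ is of one of three kinds:
\begin{itemize}
\item a group of affine transformations of a vector space over $\FF_p$;
\item a subgroup of $\mathrm{P\Gamma L}_r(s)$, acting on $\PP^{r-1}(\FF_s)$;
\item a group preserving a product decomposition $\Omega^a$, with $a\geq2$ and $|\Omega|\geq5$, and permuting the factors transitively.
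\end{itemize}
The three excluded degrees do not occur here. Since $e_{01}+e_{23}\leq d+1$, one of $g_{01}$ and $g_{23}$ fixes a proportion at least $(d-1)/2d\geq2/5$ of the points. Its order is at least $3$.

A nontrivial affine map with this many fixed points is a transvection over $\FF_2$, and has order $2$. The same holds in the projective case when $s=2$. Suppose that $s\geq3$. A nontrivial element of $\mathrm{PGL}_r(s)$ fixes at most $1+(s^{r-1}-1)/(s-1)$ points. An element outside $\mathrm{PGL}_r(s)$ fixes at most $(s_0^r-1)/(s_0-1)$ points, where $s_0\leq\sqrt s$. Both numbers are less than $2D/5$, since $D\geq25$.

In the product case, some $g=g_{ij}$ has a cycle of length $c\geq2$ on the factors, and acts on the corresponding set $\Omega^c$. Since $g$ has a fixed point in $\Omega^a$, its cycles on $\Omega^c$ have length $1$ or $e_{ij}$. If $g$ fixes $a_0$ points of $\Omega^c$, then $a_0\leq|\Omega|$, and $g^c$ fixes $a_0^c$ points. We have
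\[
2/d\leq1-e_{ij}/d\leq a_0/|\Omega|^c\leq5^{1-c},
\]
so $c\leq d/2<e_{ij}$. Thus $g^c$ and $g$ have the same fixed points, and $a_0=1$. Then $|\Omega|^c\leq d/2<e_{ij}$, so $g$ acts trivially on $\Omega^c$, which is absurd. This proves the first assertion.

Let $g$ be the local monodromy of $f^2$ around $\Pi_{ij}$, and put $g_0=g^{e_{ij}}$. The only component of $f^{-1}(\Pi_{ij})$ in $P_f$ is $\Pi_{ij}$. So $g_0$ lies in $J=\ker(G_2^{\geom}\to G_1^{\geom})$, and it acts nontrivially above some but not all vertices of level one. Each projection of $J$ is a nontrivial normal subgroup of $G_1^{\geom}$. Hence $J'$ is a subdirect product in $A_D^D$, and so a product of diagonal subgroups. By primitivity, it is either $A_D^D$ or a single diagonal. In the latter case $g_0$, which normalizes $J'$ and has a trivial coordinate, would centralize $J'$ and so be trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:cv}]
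Let $R_n\subseteq G_n$ be the subgroup generated by the elements of odd order, and let $R=\varprojlim R_n$. Each $R_n$ acts on level one as $A_D$. We prove by induction that every proper normal subgroup of $R_n$ acts trivially on level one, and that $R_n^D\subseteq R_{n+1}$. The first statement is clear for $n=1$. Assume it for $n$, so that $R_n$ is perfect and $R_n/R_n^*=A_D$.

Let $J=\ker(G_{n+1}\to G_1)\subseteq G_n^D$, and let $J_0\subseteq R_n^D$ be generated by the elements of $J$ of odd order. The projections of $J_0$ are normal in $G_n$, and $J_0$ maps onto $A_D^D$ by Lemma~\ref{Lem:alt}. So $J_0=R_n^D$ by Lemma~\ref{Lem:goursat}. Now let $Q$ be a normal subgroup of $R_{n+1}$ acting nontrivially on level one. It maps onto $A_D$, and it contains $J_0$ by Lemma~\ref{Lem:comm}. Hence $R_{n+1}/Q$ is a subquotient of the $2$-group $J/J_0$, and is therefore trivial. This completes the induction.

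Thus $R[u]\subseteq R$ for all $u$, and $\ker(R_{n+1}\to R_n)\supseteq A_D^{D^n}$. To see that $G$ is a branch group, it remains to show that $R$ is open.

If $d$ is even, then every $g_{ij}$ is an even permutation, so $G_1^{\geom}=A_D$. Over an extension of $K$ of degree at most two, the iterated monodromy group therefore acts through $A_D$ above each vertex. Comparing orders at each level, we see that it equals $R$.

If $d$ is odd, let $\mathrm{sgn}_n$ be the sign of the action of $G$ on level $n$. We claim that $R=\bigcap_n\ker(\mathrm{sgn}_n)$, which is open by Lemma~\ref{Lem:small}. By induction on the level, it suffices to show that $R_{n+1}$ contains each $g\in\ker(G_{n+1}\to G_n)$ with $\mathrm{sgn}_{n+1}(g)=1$. The signs of $g$ above the vertices of level $n$ form a vector $\varepsilon\in\FF_2^{D^n}$ with coordinate sum zero. A Sylow $p$-subgroup $S$ of $G_{n+1}$ is transitive on level $n$ and lies in $R_{n+1}$. So $\prod_{h\in S}ghg^{-1}h^{-1}$ lies in $R_{n+1}$ and has sign vector
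\[
|S|\,\varepsilon+\sum_{h\in S}h\varepsilon=\varepsilon.
\]
It differs from $g$ by an element of $A_D^{D^n}$, and the claim follows.

A point with Zariski dense orbit lies outside $P_f$, so Theorem~\ref{Thm:main} completes the proof.
\end{proof}

\begin{example}\label{Ex:dense}
Let $\ell>d$ be prime, and let $x=(0,z_1,\ldots,z_{N+1})$ be a rational point with $z_1\neq0$ and $v_\ell(z_1)>\cdots>v_\ell(z_{N+1})$. The substitution $s=\lambda z_i$ shows that $f_{i0}$ equals $z_i^{d_i}\prod_{l>i}z_l^{m_l}$ times an $\ell$-adic unit, where $d_i=1+m_0+\cdots+m_i$. So $f$ multiplies the valuation of the coordinate $z_i/z_{i+1}$ by $d_i$. The $d_i$ are distinct. Hence any nonzero polynomial in these $N$ coordinates has a unique term of least valuation at $f^n(x)$ for large $n$, and the orbit of $x$ is Zariski dense. For instance, the plane quintic map of the introduction has an arboreal Galois group of finite index at $[49:7:1]$.
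\end{example}

\section{An arithmetic application}\label{Sec:app}

We use Odoni's reduction to a fixed-point count \cite{Odoni}, together with the martingale argument of Jones \cite{Jones}.

\begin{proof}[Proof of Theorem~\ref{Thm:density}]
Choose $\sigma\in H$ according to Haar measure, and let $Y_n$ be the number of vertices of level $n$ that it fixes. For large $n$, the group $H$ contains $G(n)$, so its action on level $n+1$ contains $A_D^{D^n}$. Condition on the coset of this subgroup determined by $\sigma$. The permutations induced above the $Y_n$ fixed vertices are then independent, and each is uniformly distributed on a coset of $A_D$ in the symmetric group.

The mean number of fixed points on either coset is $1$, and each coset contains a permutation with no fixed point. So $(Y_n)$ is eventually a nonnegative martingale, and the conditional probability that $Y_{n+1}=0$ is at least $(D!)^{-Y_n}$. By the martingale convergence theorem, $Y_n$ is almost surely eventually constant, and the constant must be $0$. Thus the proportion of elements of $H$ fixing a vertex of level $n$ tends to zero.

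Fix $n$. Only finitely many primes $\mathfrak P$ satisfy $f^i(y)\equiv x$ with $i<n$. If $f^i(y)\equiv x\pmod{\mathfrak P}$ with $i\geq n$, then the reduction of $f^{-n}(x)$ has a point over the residue field. With finitely many exceptions, a Frobenius element at $\mathfrak P$ then fixes a vertex of level $n$. By the Chebotarev Density Theorem, the upper density of our set of primes is at most the probability that $Y_n>0$. Now let $n\to\infty$.
\end{proof}

\end{document}
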